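# Preparing arbitrary Slater determinants in parallel on a quantum computer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum algorithms for interacting electrons usually begin by preparing a Slater determinant. For $\eta$ electrons in $N$ orbitals the standard network of Givens rotations uses the optimal number $O(N\eta)$ of gates, but at fixed filling its depth is linear in $N$. We show that ancilla qubits remove most of this depth at little cost in gates. With $m$ ancillas, every Slater determinant can be prepared exactly with $\tilde O(N\eta)$ gates in depth $\tilde O(\eta^{1/3}+N\eta/(N+m))$. Both bounds are optimal up to logarithms for $m\le N\eta^{2/3}$. Every determinant can also be prepared exactly in the optimal depth $O(\log N)$ with $\tilde O(N\eta^{5/4+\delta})$ gates, for any $\delta>0$. We give circuits that interpolate between these cases and extend the results to all fermionic Gaussian unitaries.

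## I. Introduction

A quantum computer that searches for the ground state of interacting electrons needs a starting point, and the natural choice is a mean-field state. Wecker *et al.* [1] developed this strategy in full for the Hubbard model. They showed that a time step of the subsequent evolution needs only $O(N)$ gates and logarithmic depth. The initial state is a Slater determinant
$$|\Psi_V\rangle=\prod_{a=1}^{\eta}\Big(\sum_{i=1}^N V_{ia}c_i^\dagger\Big)|0\rangle, \tag{1}$$
where the $N\times\eta$ matrix $V$ has orthonormal columns. To prepare it, they replaced an earlier method [2] by a sequence of $O(N\eta)$ Givens rotations.

Later work reduced the constants and the depth. References [3,4] arrange the rotations in $O(N)$ layers on a line, and Ref. [5] gives matchgate circuits of optimal size for Gaussian states. With long-range gates one can add the electrons one by one in depth $O(\eta\log N)$ [6]. Translation-invariant states can be prepared in polylogarithmic depth by a fermionic Fourier transform [7]. For a general determinant at fixed filling, the best depth that we know of in the literature is still linear in $N$.

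Recently Nehoran, Slote and Yuen [8] showed that ancillas allow any $N\times N$ unitary to be applied to a register of $\log_2N$ qubits in depth $O(\log N)$. Yuan, Zi and Zhang [9] reduced the size of such circuits to $O(N^2)$. Applying one to each electron in first quantization already gives logarithmic depth, and we regard this as the baseline to beat. It costs of order $N^3$ gates at fixed filling, because each copy of the circuit contains all the parameters of $V$. The Givens network is cheaper because each of its gates serves all electrons. We show how to retain this sharing in a parallel circuit.

Our circuits consist of arbitrary one- and two-qubit gates, with no restriction on connectivity. Orbitals are stored in the Jordan-Wigner encoding, and ancillas start and end in $|0\rangle$. The symbol $\tilde O$ hides powers of $\log N$, and $\omega\le9/4$ [10] is the exponent of matrix multiplication. Exchanging particles and holes takes one layer of Pauli gates, so we assume $1\le\eta\le N/2$.

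**Main result.** *Fix $\delta>0$. Every state (1) can be prepared exactly by circuits of each of the following kinds.*

- **(A)** *Depth $O(\log N)$ and $\tilde O(N\eta^{\omega-1+\delta})$ gates.*
- **(B)** *For any $1\le R\le\eta^{1/3}$, depth $\tilde O(R)$ and $\tilde O\big(N\eta\,(\eta/R^3)^{\omega-2+\delta}\big)$ gates.*
- **(C)** *For any $m\ge0$, at most $m$ ancillas, $\tilde O(N\eta)$ gates and depth $\tilde O\big(\eta^{1/3}+N\eta/(N+m)\big)$.*

*With $\eta$ replaced by $N$, the same bounds hold for implementing any fermionic Gaussian unitary exactly.*

The depth in (A) is optimal. Up to logarithms, so is the gate count in (C), and so is its depth when $m\le N\eta^{2/3}$. At half filling the comparison is as follows.

| Method | Gates | Depth |
|---|---|---|
| Givens rotations [1,3,4] | $O(N^2)$ | $O(N)$ |
| Refs. [8,9] applied to each electron | $O(N^3)$ | $O(\log N)$ |
| (A) | $O(N^{9/4+\delta})$ | $O(\log N)$ |
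| (C), with $N^{5/3}$ ancillas | $\tilde O(N^2)$ | $\tilde O(N^{1/3})$ |
| Lower bounds | $\Omega(N^2)$ | $\Omega(\log N)$ |

Our constructions have four steps:

1. Give each electron its own register, so that the task becomes applying $V^{\otimes\eta}$.
2. Approximate $V$ by a circuit whose parameters sit in diagonal gates.
3. Evaluate the phases of these gates for all electrons in a single classical computation.
4. Cancel the remaining error exactly.

Several ingredients come from earlier work. The antisymmetrization follows Ref. [11]. The oscillator circuit, its discretization, and the idea of making an approximate circuit exact are due to Ref. [8]. From work on the $T$ count of a single unitary we take the flattening of matrix blocks [12], products of block-sparse evolutions [13,14], and repeated halving of the residual [14,15]. Saving gates on many copies of one unitary is known as mass production [16].

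For readers interested mainly in technique, the new points are the following. Sections II and III show that both the oscillator phases and the exact correction, taken over all electrons, reduce to matrix products. Section IV A proves that a sweep over the $R$ block diagonals of any dense matrix has a Trotter error that grows only as $\log R$. The rest of Sec. IV uses this bound to process only a fraction $1/R$ of the matrix at a time. Section V derives (B) and (C) and gives the lower bounds.

## II. Sharing gates between electrons

### A. Classical subroutines

We use three standard facts, for words of $O(\log N)$ bits.

(i) A Boolean circuit of size $G$ and depth $D$ can be run reversibly with $O(G)$ gates in depth $O(D+\log G)$, with its scratch space restored afterwards [17]. If an injective map and its inverse both have such circuits, the map can be applied in place. Once an integer has been computed in binary, a phase proportional to it takes one layer of single-qubit gates.

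(ii) Sorting $k$ words, taking their prefix sums, or making $k$ simultaneous lookups in a table of $M$ words takes $\tilde O(M+k)$ gates and polylogarithmic depth [18].

(iii) For $d=O(N)$, a known nonzero multiple of the product of two $d\times d$ integer matrices can be computed with $\tilde O(d^{\omega+\delta})$ gates in depth $O(\log N)$.

For (iii), recall that $\omega$ is the same over $\mathbb Q$ and $\mathbb C$ [19]. Clearing denominators gives an integer identity that computes a multiple of a $q\times q$ product with at most $q^{\omega+\delta}$ multiplications, for some constant $q$. We apply it recursively. Each of the $O(\log d)$ levels involves only additions and multiplications by constants, which have constant depth in carry-save form. There is one layer of general multiplications. The known multiple will always be absorbed into a rotation angle.

### B. Passing to first quantization

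For a set $T=\{i_1<\dots<i_\eta\}$, let $|T\rangle=c^\dagger_{i_1}\cdots c^\dagger_{i_\eta}|0\rangle$ and
$$|a_T\rangle=\frac1{\sqrt{\eta!}}\sum_\pi{\rm sgn}(\pi)\,|i_{\pi(1)},\dots,i_{\pi(\eta)}\rangle .$$
The coefficient of $|T\rangle$ in $|\Psi_V\rangle$ is the minor $\det V_T$. This is also the coefficient of $|a_T\rangle$ in $V^{\otimes\eta}|a_{\{1,\dots,\eta\}}\rangle$. It therefore suffices to convert between the two bases and to apply $V^{\otimes\eta}$.

To convert, we take $\eta$ keys of $\lceil2\log_2\eta\rceil$ bits each. In the uniform superposition the keys are distinct with a known probability of at least $1/2$. An extra qubit lowers this probability to $1/4$. One round of amplitude amplification then gives exactly the uniform superposition $|\kappa\rangle$ of distinct keys.

Let $\pi(a)$ be the rank of the $a$th key. We replace $T$ by the list $(i_{\pi(1)},\dots,i_{\pi(\eta)})$, sort the keys, and apply the phase ${\rm sgn}(\pi)$. This is invertible, since the list determines both $T$ and $\pi$. It maps
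$$|T\rangle|\kappa\rangle\mapsto|a_T\rangle|\kappa'\rangle, \tag{2}$$
where $|\kappa'\rangle$ is the uniform superposition of sorted keys and does not depend on $T$. After $V^{\otimes\eta}$ we invert (2) and unprepare $|\kappa\rangle$.

By (ii), all of this costs $\tilde O(N)$ gates in polylogarithmic depth. Alternatively, it costs $\tilde O(N\eta)$ gates in depth $O(\log N)$. For this we rank keys and list entries by comparing all pairs. We find $i_1,\dots,i_\eta$ by comparing the carry-save prefix sums of the occupations with $1,\dots,\eta$, and recover $T$ by comparing the list with $1,\dots,N$.

We will also need the orbital rotation $\Gamma(U)$, which fixes the vacuum and maps $c_j^\dagger$ to $\sum_iU_{ij}c_i^\dagger$. Its input may have any particle number. We append $N$ orbitals and fill the first $N-|T|$ of them, so that there are exactly $N$ electrons. We then apply $(U\oplus1)^{\otimes N}$ as above. The extra orbitals can be emptied afterwards because $|T|$ is conserved. From now on we pad matrix dimensions to powers of two.

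### C. Private and shared gates

We describe each construction as a *one-electron circuit* $W$, acting on the register of one electron and on its own work qubits. The full circuit implements $W^{\otimes\eta}$ exactly. *Private gates* are simply repeated for each electron. *Shared gates* are diagonal, and we apply all $\eta$ copies at once by computing their phases classically. There are two kinds.

A *table gate* is an arbitrary phase $|q\rangle\mapsto e^{i\theta_q}|q\rangle$ with $M$ addresses $q$. Its $\eta$ copies multiply the state by $\prod_qe^{i\theta_qn_q}$, where $n_q$ counts the electrons with address $q$. Sorting the addresses together with one marker for each $q$ gives all the counts. The cost is thus $\tilde O(M+\eta)$ gates in polylogarithmic depth.

A *quadratic gate* acts on a vector $y$ of integers as
$$|y\rangle\mapsto e^{i\theta|G^{\mathsf T}y|^2}|y\rangle, \tag{3}$$
where $G$ is a fixed integer matrix. In Sec. IV, $G$ will also depend on an address held by the electron.

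Each electron can control these gates separately at a constant factor in cost. For a table gate the control is one more address bit. For a quadratic gate we use $y=0$ in the computation when the control is off. To control private gates we first fan out the control qubit.

### D. Removing the error exactly

Let $V$ be an $N\times d$ isometry, with $\mathbb C^d$ spanned by the first $d$ basis states of the register. We say that $W$ *encodes* $B$ if $(1\otimes\langle0|)\,W\,|v\rangle|0\rangle=Bv$ for all $v\in\mathbb C^d$. A convex combination of encoded matrices is encoded by preparing a selector register, applying the selected circuit, and unpreparing the selector.

Suppose that $W$ encodes $B$ and that, for some $\alpha\ge1$,
$$\|V-\alpha B\|\le(Nd)^{-1/2}. \tag{4}$$
We claim that $V$ can then be applied exactly, with $O(\alpha)$ controlled uses of $W$, $W^\dagger$ and table gates with $O(Nd)$ addresses.

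Let $\Xi=V-\alpha B$. By (4) there are angles such that $\sqrt{Nd}\,\Xi_{ij}=(e^{i\theta_{ij0}}+e^{i\theta_{ij1}})/2$. On input $|j\rangle$, prepare a uniform superposition of $i$ and of a bit $c$, and apply the table gate $e^{i\theta_{ijc}}$. Then swap the two index registers and apply Hadamards to $c$ and to the $\log_2d$ bits of $j$. This circuit encodes $\Xi$. Combining it with $W$, with weights $1/(\alpha+1)$ and $\alpha/(\alpha+1)$, encodes $V/(\alpha+1)$.

Choose $k=O(\alpha)$ such that $\vartheta=\pi/(4k+2)$ satisfies $\sin\vartheta\le1/(\alpha+1)$. A rotation of one more work qubit changes the encoded matrix to $V\sin\vartheta$. All its singular values are equal, so $k$ rounds of oblivious amplitude amplification [20] turn it into $V\sin(2k+1)\vartheta=V$. The work qubits then end exactly in $|0\rangle$. The reflections used in the amplification are private gates of logarithmic depth.

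## III. Preparation in logarithmic depth

### A. Applying a reflection with oscillators

We review the circuit of Ref. [8] in the form that we need. Let $S$ be Hermitian with $S^2=1$, and write $S=1-ww^\dagger$. We can make $S$ and $w$ real at the price of doubling their dimensions. To do so, append a qubit in an eigenstate of $J=|1\rangle\langle0|-|0\rangle\langle1|$ with eigenvalue $i$, and replace each matrix $X$ by ${\rm Re}X\otimes1+{\rm Im}X\otimes J$. Let $\nu$ be the resulting dimension of $S$.

A vector $v\in\mathbb C^\nu$ is stored as a single excitation of $\nu$ oscillators,
$$f_v(x)=\sqrt2\,\pi^{-\nu/4}\,(v\cdot x)\,e^{-|x|^2/2}.$$
Let $C$ be multiplication by $e^{ix^{\mathsf T}Sx/2}$, and let $F$ be the unitary Fourier transform with kernel $e^{-ip\cdot x}$. Then
$$CFCFC\,f_v=-i\,e^{i\pi\,{\rm tr}S/4}\,f_{Sv}. \tag{5}$$

To verify this, diagonalize $S$ by a real rotation and consider one coordinate, with eigenvalue $s=\pm1$. On $e^{-ax^2/2}$ the operator $C$ replaces $a$ by $a-is$. The operator $F$ replaces $a$ by $1/a$ and gives a factor $a^{-1/2}$. The five operators thus produce the sequence
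$$1\to1-is\to\frac{1+is}2\to\frac{1-is}2\to1+is\to1,$$
with total factor $e^{i\pi s/4}$. On $xe^{-ax^2/2}$ each $F$ gives an additional factor $-i/a$, and the product of the two is $-is$. This proves (5).

For accuracy $\epsilon$, we represent each coordinate by $K=O(\log(\nu/\epsilon))$ grid points and round $w$ to $O(\log(\nu/\epsilon))$ bits. We convert the index register to unary and map the two states of each unary qubit to the two lowest discretized oscillator states. Each of these isometries takes $O(K)$ gates [21]. We then apply (5), with $F$ replaced by a quantum Fourier transform on each coordinate, and undo the storage and the known phase.

Appendix A shows that this maps $|v\rangle|0\rangle$ to within $\epsilon$ of $|Sv\rangle|0\rangle$ for all unit vectors $v$. Since $x^{\mathsf T}Sx=|x|^2-|w^{\mathsf T}x|^2$, each $C$ consists of private gates and one quadratic gate. For $\epsilon=1/{\rm poly}(N)$ there are $\tilde O(\nu)$ private gates, in depth $O(\log N)$.

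### B. Cost for all electrons

Let $V$ be an $N\times d$ isometry, to be applied to $\eta\le d$ electrons. On $\mathbb C^N\oplus\mathbb C^N$, define $w$ by $wv=v\oplus(-Vv)$ for $v\in\mathbb C^d$. Then $w^\dagger w=2$, so $S=1-ww^\dagger$ is a reflection, and $S(v\oplus0)=0\oplus Vv$. With $\epsilon=(Nd)^{-1/2}$, the oscillator circuit therefore satisfies (4) with $\alpha=1$. By Sec. II D, a constant number of shared gates suffices to apply $V$ exactly.

In a quadratic gate, $G$ has $4N$ rows and $2d$ columns. We collect the vectors $y$ of all electrons as the columns of a matrix and multiply it by $G^{\mathsf T}$. This takes $O(N/d)$ products of $d\times d$ matrices. The squared norms of the resulting columns give the phases.

In a table gate, the address is a pair $(i,j)$, where $i$ takes $N$ values and $j$ takes $O(d)$ values. The counts are
$$n_{ij}=\sum_{a=1}^\eta\delta_{i,i_a}\,\delta_{j,j_a}.$$
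This is the product of an $N\times\eta$ and an $\eta\times O(d)$ matrix, and again takes $O(N/d)$ square products.

By (iii), each shared gate costs $\tilde O(Nd^{\omega-1+\delta})$ gates in depth $O(\log N)$. The private gates and the conversion (2) add only $\tilde O(N\eta)$ gates. For a Slater determinant we extend $V$ to $d$ columns, where $d$ is the least power of two with $d\ge\eta$. This proves (A). Taking a square matrix instead proves the corresponding bound for $\Gamma(U)$.

## IV. Reducing the number of gates

In Sec. III every electron is processed by the whole matrix. We now use $R$ consecutive steps, each involving a fraction $1/R$ of the matrix, which is divided into $R^3$ small blocks. In each step an electron needs just one block. When $R^3$ is comparable to the number of electrons, a block serves only a few electrons on average, and little work is duplicated.

Throughout this section an $n\times n$ unitary $U$ is applied to at most $n$ electrons. Let $R$ be a power of two with $R^3\le n$, and set
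$$b=n/R^2,\qquad p=n/R^3,\qquad\rho=\log_2R,\qquad\lambda=\frac1{20(\rho+1)} .$$
We write an orbital index as $(g,k,j)$, where $g$ and $k$ take $R$ values and $j$ takes $b$ values.

### A. Trotter error for a sweep over block diagonals

Let $A$ be any $n\times n$ matrix with $\|A\|\le1$, and let $P_g$ project onto a given value of $g$. For $t=0,\dots,R-1$, define
$$A_t=\sum_gP_{g\oplus t}AP_g,\qquad Y_t=\begin{pmatrix}0&A_t^\dagger\\A_t&0\end{pmatrix},\qquad Y=\sum_tY_t,$$
where $\oplus$ is bitwise addition. The lower left block of $Y$ is $A$. We will show that
$$\Big\|e^{i\lambda Y_{R-1}}\cdots e^{i\lambda Y_0}-1-i\lambda Y\Big\|\le5(\rho+1)\lambda^2=\frac\lambda4 . \tag{6}$$
The proof first bounds signed sums of the terms, and then expresses the time ordering through such sums.

Let $\chi$ be a character of $\mathbb Z_2^\rho$ and put $Z_\chi=\sum_g\chi(g)P_g$. Then $\sum_t\chi(t)A_t=Z_\chi AZ_\chi$, so $\|\sum_t\chi(t)Y_t\|\le1$. Averaging the square of this Hermitian operator over $\chi$ gives $\sum_tY_t^2\le1$. Consequently $\|\sum_tY_tX_tY_t\|\le1$ for any contractions $X_t$. Taking $X_t=\chi(t)Y_t^{r-2}$, we see that $\|\sum_t\chi(t)Y_t^r\|\le1$ for $r\ge2$ as well. For $E_t=e^{i\lambda Y_t}-1$ this yields
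$$\Big\|\sum_t\chi(t)E_t\Big\|\le e^\lambda-1\le2\lambda,\qquad\Big\|\sum_tE_t-i\lambda Y\Big\|\le\lambda^2 . \tag{7}$$

Next we use the dyadic decomposition familiar from the Rademacher-Menshov inequality. We have $t>t'$ exactly when, for some $r\le\rho$, the leading $r-1$ bits agree and the next bits are $1$ and $0$ respectively. Agreement of the leading bits is the average of $\chi(t)\chi(t')$ over the characters supported on those bits. The indicator of a single bit value is $(1\pm\chi)/2$ for a single-bit character $\chi$. Hence
$$\mathbf 1[t>t']=\sum_{\chi,\chi'}c_{\chi\chi'}\,\chi(t)\chi'(t'),\qquad\sum_{\chi,\chi'}|c_{\chi\chi'}|\le\rho . \tag{8}$$

The term of order $r$ in the ordered product of the factors $1+E_t$ is $\sum_{t_1>\dots>t_r}E_{t_1}\cdots E_{t_r}$. Insert (8) for each of the $r-1$ inequalities. The sums over $t_1,\dots,t_r$ then factorize, and each is of the form bounded in (7). The term therefore has norm at most $\rho^{r-1}(2\lambda)^r$. Since $2\lambda\rho\le1/10$, the terms with $r\ge2$ add up to at most $40\rho\lambda^2/9$. Together with the second bound in (7), this proves (6).

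### B. The circuit for one step

Appendix B shows that there are diagonal sign matrices $D_1,D_2$ such that all $b\times b$ blocks of $\mathsf HD_1AD_2\mathsf H$ have norm at most $\mu/R$. Here $\mathsf H$ is the Hadamard transform and $\mu=2\ln(4n^3)$. These basis changes can be undone with Hadamards and two table gates with $n$ addresses. We may thus assume that $A$ itself has such small blocks.

For fixed $t$, let $X_{gkl}$ be $R/\mu$ times the block of $A$ that maps $(g,k,\cdot)$ to $(g\oplus t,l,\cdot)$. Each such $X$ is a contraction, and it is the lower left block of the traceless reflection
$$S=\begin{pmatrix}\sqrt{1-X^\dagger X}&X^\dagger\\X&-\sqrt{1-XX^\dagger}\end{pmatrix}.$$
The circuit of Sec. III A therefore encodes $X$ to inverse polynomial accuracy, using $4b$ oscillators. The phase in (5) is the same for all blocks, so only the matrix $G$ in the quadratic gates depends on $(g,k,l)$.

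To encode $A_t/\mu$, prepare a uniform superposition of $l$ in a work register and apply the oscillator circuit for $X_{gkl}$ to $j$. Then swap $k$ and $l$, apply Hadamards to the work register, and replace $g$ by $g\oplus t$. Preparing and erasing the superposition contribute a factor $1/R$, which cancels the factor $R$ in $X_{gkl}$. Applying this circuit or its inverse, conditioned on an additional qubit that is then flipped, encodes $Y_t/\mu$.

We now use a standard result on Hamiltonian simulation [20]. Given an encoding of $Y_t/\mu$ accurate to $\epsilon/(2\lambda\mu)$, one can encode $e^{i\lambda Y_t}$ to accuracy $\epsilon$ with $O(\lambda\mu+\log(1/\epsilon))$ controlled calls and as many reflections on the work qubits. Since the target is unitary, the output state, including the work qubits, is within $\sqrt{2\epsilon}$ of the ideal one. We take $\epsilon=\lambda^2/(32R^2)$. Each step then makes $O(\log n)$ calls, and all $R$ steps together deviate from the product in (6) by at most $\lambda/4$.

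Finally we select the lower left block and remove the factor $i$. For every contraction $A$, we obtain a circuit that encodes $\lambda A'$ with
$$\|A'-A\|\le1/2 . \tag{9}$$

### C. Reaching the exact unitary

Starting from $A^{(0)}=U$, define $A^{(r+1)}=2(A^{(r)}-A^{(r)\prime})$. By (9), each of these matrices is a contraction. With $r_0=\log_2n$,
$$U=\sum_{r<r_0}2^{-r}A^{(r)\prime}+2^{-r_0}A^{(r_0)} .$$
Combining the $r_0$ circuits with weights proportional to $2^{-r}$ encodes a matrix $B$ with $\|U-\alpha B\|\le1/n$, where $\alpha=\lambda^{-1}\sum_{r<r_0}2^{-r}=O(\log n)$. This is condition (4), so Sec. II D gives $U$ exactly. The resulting circuit contains $O(R\log^3n)$ quadratic gates.

### D. Gate counts

In each quadratic gate, an electron holds one of $R^3$ addresses $(g,k,l)$ and a vector of length $4b$. We sort the electrons by address. In the sorted list we start a new group whenever the address changes or the position is a multiple of $p$. For every input there are at most $R^3+n/p=2R^3$ groups. Each contains at most $p$ electrons, all with the same address.

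Prefix sums number the groups. Simultaneous lookups deliver to each group its vectors and its matrix $G$, and later return the results to the electrons. These operations involve $O(R^3b^2+nb)=O(n^2/R)$ words, so by (ii) they cost $\tilde O(n^2/R)$ gates.

Each group multiplies an $O(b)\times O(b)$ matrix by an $O(b)\times p$ matrix. Since $p\le b$, this takes $O(b^2/p^2)$ products of size $p$. By (iii), a quadratic gate therefore has polylogarithmic depth and total size
$$\tilde O\big(R^3b^2p^{\omega-2+\delta}\big)=\tilde O\big((n^2/R)\,p^{\omega-2+\delta}\big).$$
The private gates add $\tilde O(nb)$ per call. We split each table gate of Sec. II D into $R$ consecutive gates, each covering $O(n^2/R)$ addresses. The scratch space can then be reused throughout.

Combining this with the version of Sec. II B that uses $\tilde O(n)$ gates, we find that any orbital rotation on $n$ orbitals can be implemented exactly with
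$$\tilde O\big(n^2(n/R^3)^{\omega-2+\delta}\big)\ \text{gates in depth}\ \tilde O(R). \tag{10}$$
The number of qubits is smaller than this gate bound by a factor $R$, up to logarithms. For $R\approx n^{1/3}$ we have $p=O(1)$, and no fast matrix multiplication is needed. The cost is then
$$\tilde O(n^2)\ \text{gates},\qquad\text{depth}\ \tilde O(n^{1/3}),\qquad\tilde O(n^{5/3})\ \text{qubits}. \tag{11}$$

## V. Few electrons and few ancillas

### A. A tree of orbital rotations

When $\eta\ll N$ we use the tree form of the QR decomposition [22]. Divide the orbitals into $\lfloor N/\eta\rfloor$ intervals, each of length at least $\eta$ and less than $2\eta$. Take these as the leaves of a balanced binary tree. Split the rows of $V$ between the two children of the root, and factor each part as $Q_iX_i$, where $Q_i$ is an isometry with $\eta$ columns. Then
$$V=(Q_1\oplus Q_2)\begin{pmatrix}X_1\\X_2\end{pmatrix},$$
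and the last factor is a $2\eta\times\eta$ isometry.

We start with the first $\eta$ orbitals filled. We extend the last factor to a unitary and apply it as an orbital rotation to the first $\eta$ orbitals of each child. The orbitals in between are empty, so the Jordan-Wigner string is trivial. We continue recursively with $Q_1$ and $Q_2$, and finish with one rotation on each leaf.

There are $O(N/\eta)$ rotations, each on at most $2\eta$ orbitals, arranged in $O(\log N)$ levels. Those in one level act on disjoint intervals and run in parallel. Using (10) for each of them proves (B).

### B. Limiting the number of ancillas

Fix $1\le s\le\eta$, and divide the orbitals of each rotation into blocks of size $s$. A unitary on two adjacent block rows can set one block of a matrix to zero. The usual triangular elimination [23], carried out on blocks, therefore factors the rotation into $O(\eta/s)$ layers of disjoint rotations, each on at most $2s$ consecutive orbitals.

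One such layer contains $O(N/s)$ rotations across a level of the tree. Using (11) for each, the whole circuit has $\tilde O(N\eta)$ gates, depth $\tilde O(\eta/s^{2/3})$, and $\tilde O(Ns^{2/3})$ ancillas. We take the largest $s\le\eta$ for which $m$ ancillas suffice. The depth is then $\tilde O(\eta^{1/3}+N\eta/(N+m))$.

If there is no such $s$, then $m=\tilde O(N)$. In that case we take $s=1$ and use plain Givens rotations, which need no ancillas and give depth $\tilde O(\eta)$. This proves (C).

### C. Gaussian unitaries

The arguments above give (A), (B) and (C) for a single orbital rotation on $N$ orbitals, with $\eta$ replaced by $N$. By the Bloch-Messiah decomposition [24], every parity-preserving Gaussian unitary is, up to a phase, a product of two orbital rotations and one layer of pairing rotations on adjacent orbitals. One that changes parity needs an additional Pauli $X$ gate on the first qubit. This completes the proof of the main result.

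### D. Lower bounds

Slater determinants form a manifold of real dimension $2\eta(N-\eta)$. A circuit layout with $G$ gates has at most $16G$ real parameters, and there are countably many layouts. Almost every determinant therefore needs $G\ge\eta(N-\eta)/8\ge N\eta/16$. Since a layer contains at most $N+m$ gates, its depth must be at least $N\eta/[16(N+m)]$. This matches (C) up to logarithms for $m\le N\eta^{2/3}$.

For the logarithmic bound, fill $\eta-1$ orbitals and spread the last electron uniformly over the others. The occupations of these more than $N/2$ orbitals are pairwise correlated. After a circuit of depth $D$ acts on a product state, each qubit is correlated with at most $4^D$ qubits. Hence $D\ge\frac12\log_2(N/2)$ for any number of ancillas, which matches (A).

## VI. Conclusions

We have shown that the optimal gate count of the Givens network does not require its linear depth. At half filling the depth can be reduced to $\tilde O(N^{1/3})$ with only a polylogarithmic increase in gates, and to $O(\log N)$ with an increase by a factor $N^{1/4+\delta}$.

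In the algorithm of Ref. [1], an arbitrary mean-field state can thus be prepared in the same order of depth as a single time step. The same holds for the projector onto that state, which is used there for non-destructive measurements, and for the basis changes used to measure spectral functions. Evolution under any quadratic Hamiltonian, for any time, also has an exact circuit of logarithmic depth.

These results are asymptotic. They rely on long-range gates and many ancillas, and their constants are large. Moreover, the angles of the exact correction are defined by sums over the whole oscillator grid, and we do not claim that they can be computed quickly. If an error $\epsilon$ is acceptable, one can run the oscillators and the Hamiltonian simulation at accuracy ${\rm poly}(\epsilon/N)$ and define all residuals from the ideal matrices. The residuals then follow from linear algebra in dimension $O(N)$, and the costs grow by powers of $\log(1/\epsilon)$.

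We have not reached $\tilde O(N\eta)$ gates and polylogarithmic depth simultaneously. If $\omega=2$, then (A) comes within a factor $\tilde O(\eta^\delta)$ of this. Whether it can be done without faster matrix multiplication remains open.

## Appendix A: Error bounds for the discretized oscillators

The argument uses Poisson summation, as in Ref. [8]. Let $K$ be a power of two and $h=\sqrt{2\pi/K}$. Each coordinate takes the values $h\{-K/2,\dots,K/2-1\}$. For $x$ on the grid, define
$$(\mathcal Zf)(x)=h^{\nu/2}\sum_{z\in\mathbb Z^\nu}f(x+Khz).$$
Let $F_K$ be the unitary with entries $K^{-\nu/2}e^{-ip\cdot x}$, and let $C_K$ be the restriction of $C$ to the grid. Since $Kh^2=2\pi$, Poisson summation gives $F_K\mathcal Z=\mathcal ZF$ exactly. In $C_K\mathcal Zf$ and $\mathcal ZCf$ the terms with $z=0$ agree, so
$$\|C_K\mathcal Zf-\mathcal ZCf\|\le2\tau(f),\qquad\tau(f)=\Big\|h^{\nu/2}\sum_{z\ne0}|f(\,\cdot+Khz)|\Big\|_2 . \tag{A1}$$

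For a unit vector $v$, the calculation following (5) shows that each of the three functions on which $C$ acts has modulus
$$|f(x)|=\frac{|u\cdot x|}\sigma\prod_k\varphi_0(x_k).$$
Here $u$ is a unit vector and $\varphi_0^2$ is the centered normal density with variance $\sigma^2\in\{1/2,1\}$. With $\varphi_1(x)=|x|\varphi_0(x)/\sigma$, it follows that
$$|f(x)|\le\sum_j\varphi_1(x_j)\prod_{k\ne j}\varphi_0(x_k). \tag{A2}$$

In one dimension, let $a$ be the vector of samples $h^{1/2}\varphi_i(x)$ on the grid, and let $t$ be the corresponding sum over $z\ne0$. All points contributing to $t$ lie at distance at least $\sqrt{\pi K/2}$ from the origin. Poisson summation also gives $h\sum_{x\in h\mathbb Z}\varphi_i(x)^2=1+O(e^{-cK})$ for a constant $c>0$. Thus, after decreasing $c$ if necessary, $\|t\|\le\xi$ and $|\,\|a\|-1|\le\xi$ with $\xi=O(e^{-cK})$.

Each product in (A2) contributes to $\tau$ at most
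$$\Big\|\bigotimes_k(a_k+t_k)-\bigotimes_ka_k\Big\|\le\nu\xi(1+2\xi)^\nu .$$
Hence $\tau(f)=O(\nu^2\xi)$ whenever $\nu\xi\le1$. Using (A1) three times, together with the unitarity of $C_K$ and $F_K$, shows that the discrete circuit satisfies (5) on $\mathcal Zf_v$ up to an error $O(\nu^2\xi)$.

The images under $\mathcal Z$ of the two lowest one-dimensional oscillator states are orthogonal, because they have opposite parity. Their norms are $1+O(\xi)$. We use their normalized versions to store $v$, and the stored state differs from $\mathcal Zf_v$ by $O(\nu\xi)$.

Finally, $|x|^2\le\pi\nu K/2$ on the grid. Rounding $w$ therefore changes $C_K$ by at most $\pi\nu K/4$ times the change in $ww^{\mathsf T}$ in operator norm. The total error is below $\epsilon$ with $K=O(\log(\nu/\epsilon))$ and $O(\log(\nu/\epsilon))$ bits per entry of $w$.

## Appendix B: Bounding the norms of the blocks

We give a short proof of the flattening property [12]. For independent random signs $\varepsilon_j$ and fixed matrices $M_j$ with at most $n$ rows and columns, Ref. [25] shows that
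$$\Pr\Big[\big\|\textstyle\sum_j\varepsilon_jM_j\big\|\ge x\Big]\le2n\,e^{-x^2/2v}$$
whenever $v$ bounds both $\|\sum_jM_jM_j^\dagger\|$ and $\|\sum_jM_j^\dagger M_j\|$. With $\mu=2\ln(4n^3)$, any $n^2$ such sums are therefore all bounded by $\sqrt{\mu v}$ with probability at least $1/2$.

Let $\mathsf H_l$ consist of the $l$th block of $b$ columns of $\mathsf H$. Its rows have squared norm $b/n=1/R^2$. A row of $AD_2\mathsf H_l$ is a sum of the above form in the signs of $D_2$, with $v=1/R^2$. We can thus fix $D_2$ so that all these rows have squared norm at most $\mu/R^2$.

A block of $\mathsf HD_1AD_2\mathsf H$ now has the form $\sum_j\varepsilon_ju_jr_j$. Here $\varepsilon_j$ are the signs of $D_1$, $u_j$ are the columns of $\mathsf H_k^{\mathsf T}$, and $r_j$ are the rows of $AD_2\mathsf H_l$. We have $\sum_ju_ju_j^\dagger=1$ and $\sum_jr_j^\dagger r_j\le1$, while $|u_j|^2=1/R^2$ and $|r_j|^2\le\mu/R^2$. So we may take $v=\mu/R^2$, and some choice of $D_1$ bounds all blocks by $\mu/R$.
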